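\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb K}
\newcommand{\bR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gram}

\begin{document}

\title[Radon inversion on matrix domains]
{Radon inversion on symmetric matrix domains by reduction to the flat case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{22E45, 43A85, 44A12}
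\keywords{Radon transform, symmetric domains, Cayley--Laplace operator,
invariant differential operators}

\begin{abstract}
Let $X$ be the unit ball in the space of $(n-r)\times r$ matrices over
$\bK=\bR,\mathbb C,\mathbb H$, and let $\cR$ be the Radon transform over the
translates of the ball of $(r'-r)\times r$ matrices. G.~Zhang found an
invariant differential operator $\cM$ with $\cR^t\cR\cM f=cf$, $c\neq 0$, for
$f\in C_0^\infty(X)$. We give a short proof of his theorem. After a lift to
homogeneous functions of an $n\times r$ matrix, $\cM$ has constant
coefficients, and one change of variables reduces the identity to Euclidean
Fourier inversion. No Cherednik operators, Bernstein--Sato formulas or analytic
continuation are used. The proof applies whenever $r<r'\le n-r$, with $r'-r$
even if $\bK=\bR$. We also obtain $\cM\cR^t\cR f=cf$ in every rank.
\end{abstract}

\maketitle

\section{Introduction}

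Let $\bK$ be one of $\bR,\mathbb C,\mathbb H$, and let $a=1,2,4$ be its real
dimension. This paper concerns the inversion of the Radon transform on the
non-compact duals of the Grassmannians over $\bK$. We begin with the compact
case. There the transform $\cR$ averages a function of $r$-planes in $\bK^n$
over the $r$-planes inside a given $r'$-plane. Grinberg \cite{Gr} studied it
through its eigenvalues. If $r<r'\le n-r$ and $a(r'-r)$ is even, then
$\cR^t\cR$ is inverted by an invariant differential operator. Rubin
\cite{Ru1,Ru2}, for $\bK=\bR$, and Sahi and Zhang \cite{SZ}, in general, wrote
such an operator in terms of the Cayley--Laplace operator on $n\times r$
matrices.

The non-compact dual is the ball $X$ of $(n-r)\times r$ matrices, and $\cR$ now
integrates over the translates of the totally geodesic ball $y_0$ of
$(r'-r)\times r$ matrices. Inversion formulas in rank one go back to Helgason
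\cite[Chapter I, \S4]{He}; for related injectivity and support theorems see the
historical notes in \cite{Is}. In higher rank, Zhang \cite[Theorem 5.1]{Z}
proved that
\begin{equation}\label{intro}
\cR^t\cR\cM f=cf,\qquad f\in C_0^\infty(X),
\end{equation}
for an explicit invariant differential operator $\cM$ and a constant $c\ne0$,
provided that $2r\le r'\le n-r$ and $a(r'-r)$ is even. His proof has three
steps. An inductive computation with Cherednik operators gives a
Bernstein--Sato formula for the kernel of $\cR^t\cR$. This formula is used to
continue the powers of the kernel analytically. Finally one special value is
identified with the Dirac distribution, by Gindikin's theorem on Riesz
distributions and Chevalley's restriction theorem.

We shall prove \eqref{intro} without any of these steps. We lift $f$ to a
homogeneous function on an open set of $n\times r$ matrices, where $\cM$ becomes
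a power of the indefinite Cayley--Laplace operator. We then cut the lift off and
integrate out its last $r$ rows. The result is a test function $\phi$ on the
\emph{vector space} of $(n-r)\times r$ matrices, with $\phi(0)=f(0)$. The
integral of $\cM f$ over $y_0$ equals the integral of a constant coefficient
derivative of $\phi$ over a linear subspace (Proposition \ref{reduction}), and
the Fourier transform evaluates the latter in a few lines. Apart from calculus
and the basic structure of $X$, the only tool is the Harish-Chandra
homomorphism. It serves only to recognize our operator as Zhang's.

Several ingredients are known. The Harish-Chandra image in Proposition
\ref{capelli} is due to Sahi and Zhang \cite[Section 4]{SZ}. So is the plan,
which they take from Kostant and Sahi \cite{KS}, of finding it from its zeros
and its symmetry. They obtain the zeros by decomposing certain spaces of
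polynomials into irreducible representations of the compact group, and pass to
$X$ by complexification. We read the zeros off a Gram determinant instead.
Homogeneous extension, cut-offs and Fourier analysis on matrix space are the
tools of Rubin \cite{Ru1,Ru2} in the compact real case, where he combines them
with the continuation of zeta integrals. The flat Lemma \ref{flat} is, for
$\bK=\bR$, a form of the inversion formula of Ournycheva and Rubin \cite{OR}.
Our contribution is the direct passage from $X$ to the flat space, together
with the elementary proof of Proposition \ref{capelli}. All three statements
are proved below.

The result, Theorem \ref{main}, does not need the hypothesis $2r\le r'$.
Moreover Gelfand's classical commutativity argument shows that $\cM$ is also a
left inverse of $\cR^t\cR$. This gives an inversion formula for $\cR$ in every
rank, which was left open in \cite[Remark 5.4]{Z}.

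\section{The matrix domain and its Radon transform}

This section fixes the notation. The facts in it are standard; see
\cite{FK,He}. We assume throughout that
\begin{equation}\label{hyp}
1\le r<r'\le n-r,\qquad l:=\frac a2(r'-r)\in\mathbb Z .
\end{equation}

\subsection{The domain $X$}

The space $M_{p,q}$ of $p\times q$ matrices over $\bK$ carries the inner product
$(x,y)=\operatorname{Re}\tr x^*y$ and the corresponding Lebesgue measure. For a
square matrix $h$ put $|h|=|\det_{\bR}h|^{1/a}$, where $h$ is regarded as a real
linear map on column vectors. Then $|h|$ is multiplicative and $|h^*|=|h|$. It
is unchanged if a multiple of one row or column is added to another. The map
$x\mapsto xh$ on $M_{p,r}$ multiplies volume by $|h|^{ap}$, and $|h|^{-ar}dh$ is
a two-sided Haar measure on $GL_r=GL(r,\bK)$.

For a Hermitian $r\times r$ matrix $S$ let $\det S$ be the product of its $r$
real eigenvalues. This is a real homogeneous polynomial of degree $r$ in $S$
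(the Moore determinant if $\bK=\mathbb H$), and $\det(h^*Sh)=|h|^2\det S$.

Let $J=\diag(I_{n-r},-I_r)$. Let $G=U(n-r,r;\bK)$ be the group of matrices $g$
with $g^*Jg=J$, and let $K=U(n-r)\times U(r)$. We write $v\in M_{n,r}$ as
$v=\col uw$ with $w\in M_{r,r}$, and set
\[
X=\{x\in M_{n-r,r}:\ x^*x<I\},\qquad \Omega=\{v\in M_{n,r}:\ v^*Jv<0\}.
\]
On $\Omega$ the block $w$ is invertible, and $v\mapsto[v]=uw^{-1}$ identifies
$\Omega/GL_r$ with $X$. The action $g\cdot[v]=[gv]$ makes $X=G/K$, with base
point $o=0=[v_0]$, where $v_0=\col0I$. We give $X$ the invariant metric that
equals $(\cdot,\cdot)$ at $o$.

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\bK^n$. Let $\xi_j$
be the matrix that interchanges $\epsilon_{n-2r+j}$ and $\epsilon_{n-r+j}$ and
kills the other basis vectors. The elements $t=\sum_{j=1}^r t_j\xi_j$ form a
Cartan subspace $\fa$. The roots are $\pm t_i\pm t_j$, $\pm t_j$, $\pm2t_j$,
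with multiplicities $a$, $a(n-2r)$, $a-1$. Since $n>2r$, the Weyl group $W$
consists of all permutations and sign changes. We take the positive chamber
$t_1>\dots>t_r>0$, and let $G=NAK$ be the Iwasawa decomposition. The half sum
$\rho$ of the positive roots has coordinates
\[
\rho_j=a\Big(\frac n2-j+1\Big)-1,\qquad\text{so that}\quad 2\rho_1=an-2 .
\]
The vectors $e_j=\epsilon_{n-2r+j}+\epsilon_{n-r+j}$, $1\le j\le r$, satisfy
$e_i^*Je_j=0$ and $\exp(t)e_j=e^{t_j}e_j$. The other weights of $\fa$ on $\bK^n$
are $0$ and $-t_j$. Hence an element of $N$ changes $e_j$ only by a linear
combination of $e_1,\dots,e_{j-1}$.

\subsection{The Radon transform}

Embed $M_{r'-r,r}$ in $M_{n-r,r}$ as the last $r'-r$ rows, and let
$y_0=X\cap M_{r'-r,r}$. This totally geodesic submanifold is the orbit of $o$
under $G_0=U(r'-r,r;\bK)$. Its Riemannian measure is
\[
d\mu_0(x)=|I-x^*x|^{-ar'/2}\,dx .
\]
Indeed, in the coordinates $x=[v]$ and $w$, the $G_0$-invariant measure
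$|v^*Jv|^{-ar'/2}dv$ on $\Omega\cap M_{r',r}$ equals $d\mu_0(x)\,|w|^{-ar}dw$.
So $\mu_0$ is invariant, and it has density $1$ at $o$.

Let $Y=\{gy_0:g\in G\}$. The Radon transform and its dual are
\[
\cR f(gy_0)=\int_{y_0}f(g\cdot x)\,d\mu_0(x),\qquad
\cR^t\psi(g\cdot o)=\int_K\psi(gky_0)\,dk,
\]
where $dk$ has total mass one. Thus, for $f\in C_0^\infty(X)$,
\begin{equation}\label{average}
\cR^t\cR f(g\cdot o)=\int_{y_0}f^g\,d\mu_0,\qquad
f^g(x):=\int_Kf(gk\cdot x)\,dk .
\end{equation}
The function $f^g\in C_0^\infty(X)$ is $K$-invariant and $f^g(o)=f(g\cdot o)$.
Also $(Df)^g=D(f^g)$ for every $G$-invariant differential operator $D$.

\section{A Capelli type formula for the operator $\cM$}

\subsection{The Harish-Chandra homomorphism}

Define $H:X\to\fa$ by $H(\mathbf n\exp(t)\cdot o)=t$ for $\mathbf n\in N$. For
$\lambda\in\mathbb C^r=\fa^*_{\mathbb C}$ put
$E_\lambda(x)=e^{(\lambda+\rho)(H(x))}$. We use the following part of
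Harish-Chandra's theorem \cite[Chapter II, \S5]{He}. For each invariant
differential operator $D$ on $X$ there is a $W$-invariant polynomial $\gamma_D$
with $DE_\lambda=\gamma_D(\lambda)E_\lambda$, and $D\mapsto\gamma_D$ is an
injective algebra homomorphism.

We let $\cM$ be the invariant differential operator with
\begin{equation}\label{defM}
\gamma_{\cM}(\lambda)=\prod_{i=0}^{l-1}\prod_{j=1}^r
\Big(\lambda_j^2-\big(a(r'-n)-2i+\rho_1\big)^2\Big);
\end{equation}
it is constructed in the next subsection. This is the operator of
\cite[Theorem 5.1]{Z}. There its radial part is given as the polynomial
\eqref{defM} in the Cherednik operators, which is another way of prescribing
$\gamma_{\cM}$; see \cite[Section 3.1]{Z}.\footnote{Numbers in \cite{Z} refer to
the arXiv version. There too $\rho$ is the half sum of the positive roots. The
term $\frac a2(r-j)$ in its displayed formula is a misprint for $a(r-j)$.}

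\subsection{The Cayley--Laplace operator}

Let $\Delta$ be the constant coefficient operator on $M_{n,r}$ with symbol
$\det(\zeta^*J\zeta)$, that is,
\[
\Delta e^{(\zeta,v)}=\det(\zeta^*J\zeta)\,e^{(\zeta,v)} .
\]
Testing on exponentials shows that
\begin{equation}\label{cov}
\Delta_v\big(\Phi(gvh)\big)=|h|^2(\Delta\Phi)(gvh),\qquad g\in G,\ h\in GL_r .
\end{equation}
For $f\in C^\infty(X)$ and $\delta\in\bR$ define the lift
\[
f_\delta(v)=|v^*Jv|^{\delta/2}f([v]),\qquad v\in\Omega .
\]
The lifts $f_\delta$ are exactly the smooth functions $F$ on $\Omega$ with
$F(vh)=|h|^\delta F(v)$. By \eqref{cov}, therefore, the equation
\[
\Delta f_\delta=(\cM_\delta f)_{\delta-2}
\]
defines a $G$-invariant differential operator $\cM_\delta$ on $X$.

\begin{proposition}\label{capelli}
The Harish-Chandra image of $\cM_\delta$ is
$\prod_{j=1}^r\big(\lambda_j^2-(\delta+\rho_1)^2\big)$.
\end{proposition}

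\begin{proof}
Put $F=(E_\lambda)_\delta$, so that the image is
$\gamma(\lambda)=\Delta F(v_0)$. By Leibniz' rule $\gamma$ has degree at most
$2r$. For real $\lambda$ its part of degree $2r$ is $\det(\zeta^*J\zeta)$, where
$\zeta$ is the gradient of $\lambda(H([v]))$ at $v_0$. The orbits $N\cdot o$ and
$A\cdot o$ are orthogonal at $o$, and $[v]=u$ to first order at $v_0$. So
$\zeta$ has $\diag(\lambda_1,\dots,\lambda_r)$ in the last $r$ rows of its
$u$-block and zeros elsewhere. The top part of $\gamma$ is thus
$\lambda_1^2\cdots\lambda_r^2$. Since $\gamma$ is a symmetric polynomial in the
$\lambda_j^2$, it remains only to show that
\begin{equation}\label{zero}
\Delta F(v_0)=0\qquad\text{if}\quad \lambda_1=-(\delta+\rho_1).
\end{equation}

For a list of vectors, forming the columns of a matrix $B$, write
$\Gr(B)=|B^*JB|$. Let $v_1,\dots,v_r$ be the columns of $v$, and put
\[
P_j(v)=\Gr(v_1,\dots,v_r,e_1,\dots,e_j),\qquad 0\le j\le r .
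\]
Then $P_j(vh)=|h|^2P_j(v)$ and $P_j(v_0)=1$. Moving the group element from $v_0$
to the vectors $e_i$ gives
$P_j(\mathbf n\exp(t)v_0)=e^{-2(t_1+\dots+t_j)}$. Consequently
\[
F=P_0^{(\delta+\lambda_1+\rho_1)/2}\,P_1^{s_1}\cdots P_r^{s_r},\qquad
\text{where}\quad -2(s_j+\dots+s_r)=\lambda_j+\rho_j .
\]
Under the hypothesis of \eqref{zero} the factor $P_0$ is absent.

Let $\alpha$ and $\beta$ be the rows of $v$ with numbers $n-2r+1$ and $n-r+1$,
and let $z$ consist of the other rows. Then
\[
v^*Jv=\alpha^*\alpha-\beta^*\beta+z^*J'z,\qquad e_1^*Jv=\alpha-\beta,
\]
where $J'$ is $J$ with the corresponding two rows and columns deleted. For
$j\ge1$, $P_j$ does not change when multiples of $e_1$ are added to the $v_i$.
So $F$ depends only on $\alpha-\beta$ and $z$. On such functions
$\partial_\beta=-\partial_\alpha$, and these two rows cancel in the symbol of
$\Delta$. Hence $\Delta F=\Delta'F$, where $\Delta'$ acts on $z$ alone and has
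symbol $\det(z^*J'z)$. This symbol vanishes when the first column of $z$ is
zero, so every term of $\Delta'$ contains a derivative in that column.

To compute $\Delta'F(v_0)$ we may fix $\alpha=0$ and $\beta=(1,0,\dots,0)$. Then
$e_1^*Jv_1=-1$, and $e_1$ is $J$-orthogonal to $v_2,\dots,v_r$ and to all the
$e_i$. Expanding along the row and the column of $e_1$ gives
\[
P_j(v)=\Gr(v_2,\dots,v_r,e_2,\dots,e_j),\qquad j\ge1 .
\]
This does not involve the first column of $z$, and \eqref{zero} follows.
\end{proof}

By the proposition, $\cM_\delta=\cM_{2-an-\delta}$. The map
$\delta\mapsto2-an-\delta$ sends the numbers $a(r'-n)-2i$, $0\le i<l$, to the
numbers $-ar-2i$, $0\le i<l$, in reverse order. Therefore
\[
\cM=\prod_{i=0}^{l-1}\cM_{a(r'-n)-2i}=\prod_{i=0}^{l-1}\cM_{-ar-2i}.
\]
Since $ar+2l=ar'$, we conclude that
\begin{equation}\label{liftM}
\Delta^l f_{-ar}=(\cM f)_{-ar'} .
\end{equation}

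\section{The Dirac distribution on the flat matrix space}

Let $\Delta_0$ be the operator on $M_{n-r,r}$ with symbol $\det(\zeta^*\zeta)$.
Put $\Gamma_a(s)=\prod_{j=1}^r\Gamma\big(s-\frac a2(j-1)\big)$ and
\begin{equation}\label{defc}
c=(-4\pi)^{rl}\,
\frac{\Gamma_a\big(\frac a2(n-r)\big)}{\Gamma_a\big(\frac a2(n-r')\big)} .
\end{equation}
Since $n-r'\ge r$, all the Gamma functions have positive arguments, and $c\ne0$.

\begin{lemma}\label{flat}
If $\phi\in C_0^\infty(M_{n-r,r})$ is left $U(n-r)$-invariant, then
\[
\int_{M_{r'-r,r}}\Delta_0^l\phi(u)\,du=c\,\phi(0).
\]
\end{lemma}

\begin{proof}
Let $q\ge r$ and let $\psi$ be a left $U(q)$-invariant Schwartz function on
$M_{q,r}$. Use polar coordinates in the first column and rotate that column to
the first axis. Do the same with the last $q-1$ entries of the second column,
and so on. This gives
\begin{equation}\label{polar}
\int_{M_{q,r}}\psi
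=\omega_q\int_T\psi\Big(\col\tau0\Big)\prod_{j=1}^r\tau_{jj}^{a(q-j+1)-1}\,d\tau .
\end{equation}
Here $T$ is the set of upper triangular $r\times r$ matrices with positive
diagonal, and
$\omega_q=\prod_{j=1}^r2\pi^{a(q-j+1)/2}/\Gamma\big(\frac a2(q-j+1)\big)$ is a
product of areas of unit spheres.

Put $p=n-r$, $m=n-r'$ and
$\hat\phi(\zeta)=\int\phi(u)e^{-i(\zeta,u)}du$. The orthogonal complement of
$M_{r'-r,r}$ in $M_{p,r}$ is $M_{m,r}$, placed in the first $m$ rows. By Fourier
inversion,
\[
\int_{M_{r'-r,r}}\Delta_0^l\phi
=\frac{(-1)^{rl}}{(2\pi)^{amr}}\int_{M_{m,r}}\det(\zeta^*\zeta)^l\hat\phi(\zeta)\,d\zeta,
\qquad
\phi(0)=\frac1{(2\pi)^{apr}}\int_{M_{p,r}}\hat\phi(\zeta)\,d\zeta .
\]
Apply \eqref{polar} to the two right hand sides, with $q=m$ and $q=p$. Because
$\det(\tau^*\tau)^l=\prod_j\tau_{jj}^{a(p-m)}$, the same integral over $T$
appears in both. The factors in front of it have ratio
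$(-1)^{rl}(2\pi)^{2rl}\omega_m/\omega_p=c$.
\end{proof}

\section{Right and left inverse of $\cR^t\cR$}

\subsection{Reduction to the flat space}

Fix $\chi\in C_0^\infty(GL_r)$ with $\int\chi(h)|h|^{-ar}dh=1$. For
$f\in C_0^\infty(X)$ put
\[
\Phi(v)=\chi(w)f_{-ar}(v),\qquad
\phi(u)=\int_{M_{r,r}}\Phi\Big(\col uw\Big)\,dw .
\]
The function $\Phi$ has compact support in $\Omega$, and we extend it by zero to
$M_{n,r}$. Then $\phi\in C_0^\infty(M_{n-r,r})$ and $\phi(0)=f(o)$. If $f$ is
$K$-invariant, then $\phi$ is left $U(n-r)$-invariant.

\begin{proposition}\label{reduction}
We have
\[
\int_{y_0}\cM f\,d\mu_0=\int_{M_{r'-r,r}}\Delta_0^l\phi(u)\,du .
\]
\end{proposition}

\begin{proof}
By homogeneity and the invariance of Haar measure,
\[
\int_{GL_r}\Phi(vh)\,dh=f_{-ar}(v)\int_{GL_r}\chi(wh)|h|^{-ar}dh=f_{-ar}(v),
\qquad v\in\Omega .
\]
Locally in $v$ the integration is over a fixed compact set, so we may apply
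$\Delta^l$ under the integral sign. Use \eqref{cov} and \eqref{liftM}, and
evaluate at $v=\col xI$. We get
\[
|I-x^*x|^{-ar'/2}\,\cM f(x)
=\int_{GL_r}(\Delta^l\Phi)\Big(\col{xh}h\Big)\,|h|^{2l}\,dh,\qquad x\in X .
\]
The right hand side vanishes for $x\notin X$. Now integrate over $x\in y_0$, and
substitute $u=xh$, $w=h$. On $M_{r'-r,r}$ we have
$du=|h|^{a(r'-r)}dx=|h|^{2l}dx$, so
\[
\int_{y_0}\cM f\,d\mu_0
=\int_{M_{r'-r,r}}\int_{M_{r,r}}(\Delta^l\Phi)\Big(\col uw\Big)\,dw\,du .
\]
The terms of $\Delta^l$ that contain a derivative in $w$ integrate to zero, and
the remaining terms form $\Delta_0^l$.
\end{proof}

\subsection{The inversion formulas}

\begin{theorem}\label{main}
Suppose that $r<r'\le n-r$, and that $r'-r$ is even if $\bK=\bR$. Let $\cM$ be
the invariant differential operator given by \eqref{defM}, and let $c\neq0$ be
given by \eqref{defc}. Then for all $f\in C_0^\infty(X)$,
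\[
\cR^t\cR\cM f=cf\qquad\text{and}\qquad \cM\cR^t\cR f=cf .
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{reduction} and Lemma \ref{flat} to the $K$-invariant
function $f^g$. By \eqref{average},
\[
\cR^t\cR\cM f(g\cdot o)=\int_{y_0}\cM(f^g)\,d\mu_0=c\,f^g(o)=c\,f(g\cdot o).
\]
This proves the first formula, which contains \cite[Theorem 5.1]{Z}.

For the second, regard $f$ as a right $K$-invariant function on $G$. By
\eqref{average}, $\cR^t\cR f=f*\nu$, where $\nu$ is a Haar measure of $G_0$
averaged on both sides over $K$. Likewise $\cM f=f*\sigma$, where $\sigma$ is a
$K$-bi-invariant distribution supported on $K$. Since $G=KAK$, $J\in K$ and
$J\exp(t)J=\exp(-t)$, we have $g^{-1}\in KgK$ for every $g$. So inversion fixes
all $K$-bi-invariant distributions. It also reverses the order of convolution,
and hence $\nu*\sigma=\sigma*\nu$. As $f$ and $\sigma$ have compact support, the
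convolutions are associative, and
\[
\cM\cR^t\cR f=f*\nu*\sigma=f*\sigma*\nu=\cR^t\cR\cM f .\qedhere
\]
\end{proof}

\subsection{Rank one}

For $r=1$ the Laplace--Beltrami operator $\cL$ has image $\lambda^2-\rho^2$, so
$\cM_\delta=\cL-\delta(\delta+2\rho)$. With $d=\dim X$ and $d_0=\dim y_0$ we get
\[
\cM=\prod_{j=1}^{d_0/2}\big(\cL+(d-d_0+2j-2)(d_0+a-2j)\big),
\]
and Theorem \ref{main} gives the inversion formula of \cite[Theorem 5.2]{Z} for
$\bK=\bR,\mathbb C,\mathbb H$.

That theorem also covers the Cayley hyperbolic plane, where
$(a,n,r')=(8,3,2)$. This space has no matrix model of the kind used above. For
completeness we include the one-variable argument of \cite{He,Z}. On radial
functions $\cL=\partial_t^2+(15\coth t+7\tanh t)\partial_t$, and $\rho=11$.
Differentiation gives
$\cM_\delta\sh^\delta t=\delta(\delta+14)\sh^{\delta-2}t$. For radial
$f\in C_0^\infty(X)$ put $I_0(f)=f(o)$ and
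\[
I_j(f)=\frac{2\pi^j}{\Gamma(j)}\int_0^\infty f(t)\sh^{2j-1}t\,\ch^7t\,dt,
\qquad 1\le j\le4 .
\]
Green's formula for the weight $\sh^{15}t\,\ch^7t$ gives
$I_j(\cM_\delta f)=2\pi\delta\,I_{j-1}(f)$ for $\delta=2j-16$. The boundary term
at $t=0$ vanishes for $j>1$, and it is the only contribution for $j=1$. Hence
\[
\int_{y_0}\cM f\,d\mu_0=I_4(\cM_{-8}\cM_{-10}\cM_{-12}\cM_{-14}f)
=(4\pi)^4\frac{\Gamma(8)}{\Gamma(4)}f(o)=cf(o).
\]
Here too $g^{-1}\in KgK$, and both formulas follow as in the proof of Theorem
\ref{main}.

\medskip
We close with two remarks comparing the above with \cite{Z}.

\begin{remark}
In \cite{Z}, where $r'\ge2r$, the measure on $y_0$ is normalized to have radial
density $\prod_{\alpha>0}|2\sh\alpha(t)|^{m_\alpha}$ on $\bR^r$. The product is
over the roots of $y_0$, with their multiplicities. That measure is
$\kappa\mu_0$, where
\[
\kappa=2^{r(2l+a-2)}\pi^{-rl}\,r!\,c_0\,\Gamma_a(l),\qquad
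c_0=\prod_{j=1}^r\frac{\Gamma(ja/2)}{\Gamma(a/2)} .
\]
To see this, integrate $e^{-(x,x)}$ against the leading parts of the two
measures at $o$. For $\mu_0$ the result is $\pi^{rl}$. For the other measure it
is $2^{r(2l+a-2)}$ times the Laguerre form of Selberg's integral,
\[
\int_{\bR_+^r}\prod_je^{-x_j}x_j^{\,l-\frac a2(r-1)-1}
\prod_{i<j}|x_i-x_j|^a\,dx=r!\,c_0\,\Gamma_a(l).
\]
So in the normalization of \cite{Z} the constant of Theorem \ref{main} is
\[
\kappa c=2^{r(3l+a-2)}\,r!\,c_0\,\Gamma_a(l)
\prod_{i=0}^{l-1}\prod_{j=1}^r\big(a(r'-n)-2i+a(j-1)\big).
\]
This is the constant $c_1$ of \cite[Proposition 4.2]{Z} after two corrections.
The factor printed there as $\Gamma(l)$ should be $\Gamma_a(l)$, as in the proof
of that proposition. Also the printed power of $2$ omits the factor
$2^{ra(r'-n)}$ of \cite[Lemma 2.2]{Z}, and a factor $2^{ar(r-1)}$ coming from
the roots $t_i\pm t_j$.
\end{remark}

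\begin{remark}
The function $\prod_j|\sh t_j|^\delta$ studied in \cite{Z} has the lift
$|u^*u|^{\delta/2}$ of degree $\delta$, which does not depend on $w$. For matrix
domains, the Bernstein--Sato formula \cite[Theorem 3.1]{Z} is therefore the flat
one for $\Delta_0$. This explains why the reduction above is possible. That
formula holds for arbitrary root multiplicities, a generality which the
inversion theorem does not need and which our method does not give.
\end{remark}

\end{document}
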